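\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\wst{\mathsf{WST}}
\def\ust{\mathsf{UST}}
\def\mst{\mathsf{MST}}
\def\diam{\mathrm{Diam}}
\def\LE{\mathrm{LE}}
\def\spn{\mathrm{sp}}
\def\ser{\mathrm{ser}}
\def\C{\mathcal C}
\def\T{\mathcal T}
\def\HH{\mathsf H}

\title{The diameter of weighted spanning trees of the complete graph with arbitrary i.i.d.\ conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the edges of $K_n$ i.i.d.\ conductances of an arbitrary law, which may depend on $n$, and choose a spanning tree with probability proportional to the product of its conductances. We define an explicit parameter $\eps\in[n^{-1/3},1)$ of the law and prove that the typical diameter lies between constant multiples of $\sqrt{n\eps}$ and $\sqrt{n\eps}\,\log(2/\eps)$. The constants do not depend on the law, and both bounds are attained.

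In particular, the minimum and the uniform spanning trees are extremal: for every law, the typical diameter is $\Omega(n^{1/3})$ and $O(n^{1/2})$, with no logarithmic loss. We also characterize the laws with diameter of order $n^{1/2}$, find the intermediate exponents for the conductances $\exp(U_e^{-\gamma})$, and find the exact order of the diameter in the two-weight model of De Ambroggio and Makowiec for every value of its parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation for the model}

\begin{defi}
Let $n\ge3$, let $\mu$ be a probability measure on $(0,\infty)$, and let the conductances $\{c(e)\}_{e\in E(K_n)}$ be i.i.d.\ with law $\mu$. Given the conductances, the \emph{weighted spanning tree} $\wst^\mu_n$ equals a spanning tree $T$ of $K_n$ with probability proportional to $\prod_{e\in T}c(e)$. Probabilities of events about $\wst_n^\mu$ are averaged over the conductances.
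\end{defi}

Constant conductances give the uniform spanning tree $\ust$, whose diameter has order $n^{1/2}$ \cite{Sze83}. Very widely spread conductances give the minimum spanning tree $\mst$, whose diameter has order $n^{1/3}$ \cite{ABR09}. Three families of laws have been studied between these two cases. Below, the $U_e$ are i.i.d.\ uniform on $[0,1]$.

\begin{itemize}
\item For $c(e)=\exp(-\beta U_e)$, K\'usz \cite[Theorems 1.6 and 1.7]{Kus24} proved that the typical diameter has order $n^{1/2}$ if $\beta\ll n/\log n$, and order $n^{1/3}$ if $\beta\gg n^{4/3}\log n$. Makowiec, Salvi and Sun \cite{MSS24} obtained essentially the same result independently.
\item For $c(e)=\exp(U_e^{-\gamma})$, introduced in \cite{MSS23}, the order is $n^{1/3}$ if $\gamma>1/3$ \cite[Theorem 1.10]{Kus24}.
\item In the \emph{two-weight model}, $c(e)=n^{1+\gamma}$ with probability $1/n$ and $c(e)=1$ otherwise. De Ambroggio and Makowiec \cite{DM25} proved that the order is $n^{1/2}$ for $\gamma<0$, and lies between $n^{1/3}\log n$ and $n^{1/3}\log n\log\log n$ for $\gamma\ge5$.
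\end{itemize}

Each of these results needs the network to be either an expander or very close to a limiting case governed by critical percolation. We prove one theorem for all laws.

\subsection{Main results and open questions}

\paragraph{The parameter.}
Let $w:(0,n)\to(0,\infty)$ be a nonincreasing function such that $w(t)$ has law $\mu$ when $t$ is uniform on $(0,n)$. We write $c(e)=w(t_e)$ with i.i.d.\ uniform \emph{labels} $t_e\in(0,n)$. The edges with label at most $1$ form a critical Erd\H os--R\'enyi graph. For $s>0$, put
\begin{equation}\label{eq:ab}
a(s):=\int_0^1\frac{dt}{1+sw(t)},\qquad
b(s):=\int_1^2\min\bigl(1,\sqrt{sw(t)}\bigr)\,dt+\sqrt{sS},\qquad S:=\int_2^n w(t)\,dt.
\end{equation}
Both functions are continuous, $a$ decreases from $1$ to $0$, and $b$ increases from $0$ to $\infty$. So they meet at a unique point $s_*$, and we define
\[
\eps_*:=a(s_*)=b(s_*),\qquad \eps:=\max(\eps_*,n^{-1/3}).
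\]

\paragraph{Typical diameter.}
\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $C=C(\delta)$ such that, for every $n\ge3$ and every law $\mu$,
\[
\P\Bigl(C^{-1}\sqrt{n\eps}\le\diam(\wst_n^\mu)\le C\sqrt{n\eps}\,\log(2/\eps)\Bigr)\ge1-\delta.
\]
\end{theorem}
The lower bound is proved in Subsection \ref{sub:lower} and the upper bound in Subsection \ref{sub:upper}. The function $\sqrt x\log(2/x)$ is bounded on $(0,1]$ and tends to $0$ as $x\to0$, which gives the following.

\begin{corollary}\label{cor:universal}
For every $\delta>0$ there is $C$ such that, for every $n\ge3$ and every law $\mu$,
\[
\P\bigl(C^{-1}n^{1/3}\le\diam(\wst_n^\mu)\le Cn^{1/2}\bigr)\ge1-\delta.
\]
Along a sequence of laws $\mu_n$, the typical diameter has order $n^{1/2}$ if and only if $\liminf\eps_*>0$.
\end{corollary}

\paragraph{Sharpness.}
The lower bound of Theorem \ref{thm:main} is attained in the two regimes of \cite{Kus24}. The upper bound is attained as well.

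\begin{theorem}\label{thm:sharp}
For every $\delta>0$ there is $C$ such that, whenever $w(t)\le S$ for all $t>1$,
\[
\P\Bigl(C^{-1}\sqrt{n\eps}\,\log(2/\eps)\le\diam(\wst_n^\mu)\le C\sqrt{n\eps}\,\log(2/\eps)\Bigr)\ge1-\delta.
\]
\end{theorem}
The additional lower bound is proved in Subsection \ref{sub:lower}.

\paragraph{Examples.}
For every $s$, the number $\eps_*$ lies between $a(s)$ and $b(s)$. So one good choice of $s$ determines its order.
\begin{itemize}
\item[a)] \emph{The two-weight model.} For $\gamma\ge0$, the choice $s=n^{-1-2\gamma/3}$ gives $\eps_*\asymp n^{-\gamma/3}$. For $\gamma<0$, the choice $s=1/n$ gives $\eps_*\asymp1$. Theorem \ref{thm:sharp} applies, and for fixed $\gamma$ the typical diameter has order
\[
n^{1/2}\quad(\gamma\le0),\qquad n^{1/2-\gamma/6}\log n\quad(0<\gamma\le1),\qquad n^{1/3}\log n\quad(\gamma\ge1).
\]
This removes the factor $\log\log n$ from \cite[Theorem 1.1]{DM25}, as expected there, and covers the remaining range $0\le\gamma<5$.
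\item[b)] \emph{The law $\exp(U_e^{-\gamma})$.} The choice $s=1/w(1)$ gives $\eps_*\asymp n^{-\gamma}$. For $0<\gamma\le1/3$, the typical diameter is between constant multiples of $n^{(1-\gamma)/2}$ and $n^{(1-\gamma)/2}\log n$. This answers \cite[Question 2]{MSS24}; see also \cite[Remark 6.2]{MSS23}.
\item[c)] \emph{The law $\exp(-\beta U_e)$.} The choice $s=1/w(1)$ gives $\eps_*\asymp\min(1,n/\beta)$. The order is $n^{1/2}$ exactly when $\beta=O(n)$. For $n\le\beta\le n^{4/3}$ it is $n/\sqrt\beta$, up to a factor $\log(2\beta/n)$. This special case gives the exponent asked for in \cite[Problem 1]{Kus24} and predicted in \cite[Conjecture 1.3]{MSS24}.
\item[d)] \emph{Fixed laws.} The order is $n^{1/2}$ if $\mu$ has a finite mean (take $s=1/n$), or a regularly varying tail of negative index (take $s=1/w(1)$).
\end{itemize}

\paragraph{Open problems.}
We do not determine the diameter up to constants for every law. For instance, when $\beta\gg n^{4/3}\log n$ in example c), our upper bound exceeds that of \cite{Kus24} by a factor $\log n$. No bound in terms of $n$ and $\eps$ alone can avoid this loss: that model and the two-weight model with $\gamma\ge1$ both have $\eps\asymp n^{-1/3}$, and their diameters differ by a factor $\log n$.

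\noindent{\bf Problem 1.} Find a finer functional of $\mu$ that gives the order of the diameter for all laws.

\noindent{\bf Problem 2.} For which sequences of laws is the scaling limit the Brownian continuum random tree?

\subsection{Outline of the paper}
Section \ref{sec:det} is about deterministic networks. We bound the diameter of the weighted spanning tree under a condition that only involves intersections of random walks. No mixing time or stationary measure appears, so traps of any depth are allowed. Section \ref{sec:tree} studies the walk on a Poisson tree with conductances $w(t)$, and this is where $\eps_*$ arises. In Section \ref{sec:Kn} we return to $K_n$. A coupling with the Poisson tree gives the lower bounds, and a hitting estimate verifies the condition of Section \ref{sec:det}.

\subsection{Connection to earlier work}
The closest works are \cite{Kus24,MSS24,DM25}. As in \cite{Kus24,DM25}, we use the Aldous--Broder walk together with the percolation clusters of the labels. The observation that a sum of heights of critical clusters produces a logarithm is from \cite{DM25}. The criterion of \cite{MNS21} and its weighted version in \cite{MSS23} require a balanced, rapidly mixing network, which ours need not be. We rely instead on an intersection lemma of Lyons, Peres and Schramm \cite{LPS03}.

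Several devices are borrowed. Adding an auxiliary root vertex is an idea of Peres and Revelle \cite{PR04}. Running Wilson's algorithm from finer and finer sets of points is standard, see \cite{BM11}. The Poisson tree is a truncation of the Poisson weighted infinite tree \cite{AS04}. The estimates \eqref{eq:YU} and \eqref{eq:YZ} are random walk analogues of the exploration martingales for critical random graphs \cite{Ald97}.

\section{$\wst$ on deterministic electric networks}\label{sec:det}

\subsection{Basics and the intersection condition}

\paragraph{Notation.}
Throughout the paper, $c$ and $C$ are positive absolute constants unless a dependence is stated, and $x\lesssim y$ means $x\le Cy$. In this section we fix positive conductances on $K_n$. We write $T$ for the weighted spanning tree, $X$ for the random walk on the network, and $\LE$ for chronological loop erasure.

\paragraph{Known results.}
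We use the following four facts; see \cite[Chapters 4 and 10]{LP16} for the first three.
\begin{itemize}
\item \emph{Aldous--Broder algorithm} \cite{Ald90,Bro89}. The edges through which the walk first enters each vertex form a tree with the law of $T$.
\item \emph{Wilson's algorithm} \cite{Wil96}. Start from a root, and repeatedly add the loop erasure of a walk run from a chosen vertex until it hits the current tree. The result has the law of $T$, whatever the order of the chosen vertices.
\item \emph{Domination.} Add a vertex to the network, with some edges to it. The weighted spanning tree of the new network, restricted to the old edges, is stochastically dominated by $T$.
\item \emph{Intersection lemma} \cite[Lemma 1.2 and Remark 1.3]{LPS03}. Let $X,X'$ be independent Markov chains with the same transition probabilities and arbitrary starting points, killed on entering a given set or at an independent geometric time, and suppose that their lifetimes are finite. Then
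\begin{equation}\label{eq:LPS}
\P(\LE(X)\cap X'\ne\emptyset)\ge2^{-8}\,\P(X\cap X'\ne\emptyset).
\end{equation}
\end{itemize}

\paragraph{The span of a walk.}
The number of steps is a poor measure of progress in a network with traps. We use the \emph{span}
\[
\spn[u,v]:=\max_{u\le u'\le v'\le v}\bigl|\LE(X_{u'},\dots,X_{v'})\bigr|,
\]
where $|\cdot|$ counts edges. The span is monotone in the interval and grows by at most one per step. It also satisfies $\spn[u,v]\le\spn[u,\tau]+\spn[\tau,v]$. Indeed, for $u'\le\tau\le v'$, the path $\LE(X_{u'},\dots,X_{v'})$ is an initial piece of $\LE(X_{u'},\dots,X_\tau)$ followed by $\LE(X_{\tau'},\dots,X_{v'})$ for some $\tau'\ge\tau$.

For an integer $1\le L<n$, let $\sigma^\tau_L$ be the first $v$ with $\spn[\tau,v]=L$; it is almost surely finite. Put $\sigma_L:=\sigma_L^0$ and $X[L]:=\{X_0,\dots,X_{\sigma_L}\}$. Monotonicity and subadditivity give
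\begin{equation}\label{eq:sigma}
\sigma_L\le\sigma_L^\tau,\qquad\text{and}\qquad \sigma^\tau_{L'}\le\sigma_{L+L'}\quad\text{if }\tau\le\sigma_L.
\end{equation}

\begin{defi}
The network satisfies $\HH(r,L,\alpha)$ if, for every vertex $x$,
\[
\P\bigl(X[L]\cap(Z_1[L]\cup\dots\cup Z_r[L])=\emptyset\bigr)\le\alpha,
\]
where the walks are independent, $X$ starts at $x$, and each $Z_i$ starts at a uniform vertex.
\end{defi}

\begin{theorem}\label{thm:det}
For every $\delta>0$ there are $\alpha>0$ and $C$ with the following property. Let $I$ and $L$ be integers with $\log n\le2^{I/2}\le L<n$. If $\HH(32^j,\lceil2^{-j/2}L\rceil,\alpha)$ holds for $j=0,\dots,I$, then $\P(\diam(T)>CL)\le\delta$.
\end{theorem}

The conclusion is trivial if $CL\ge n$, so we may assume that all spans used in this section are smaller than $n$.

Fix a vertex set $K$, and kill the walk before each step with probability $q\in[0,1)$. We say that the walk is \emph{absorbed} when it hits $K$ or is killed. The symbols $\sigma_L$ and $X[L]$ always refer to the underlying walk, which is never stopped. Let
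\[
f_L(x)=f_L^K(x):=\P_x(X\text{ is not absorbed by time }\sigma_L).
\]
We take $q=0$ except in Lemmas \ref{lem:markov}, \ref{lem:intersect} and \ref{lem:base}. We call $K$ \emph{$L$-dense} if $\max_xf_L^K(x)\le1/2$ for $q=0$.

\begin{lemma}\label{lem:markov}
Let $p>0$.
\begin{itemize}
\item[a)] With probability at least $f_{L+L'}(x)-p$, the walk from $x$ is not absorbed by time $\sigma_L$ and $X[L]\subseteq\{f_{L'}>p\}$.
\item[b)] The walk from $x$ visits $\{f_L\ge p\}$ before absorption with probability at most $f_L(x)/p$.
\item[c)] $\max f_{jL}\le(\max f_L)^j$.
\item[d)] For $q=0$ and any nonempty $K'$, we have $f^K_{L+L'}(x)\le f_L^{K'}(x)+\max_{z\in K'}f^K_{L'}(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
Use \eqref{eq:sigma} and the strong Markov property. The stopping times are, respectively, the first visit to $\{f_{L'}\le p\}$, the first visit to $\{f_L\ge p\}$, the time $\sigma_{(j-1)L}$, and the first visit to $K'$.
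\end{proof}

By c), the loop-erased walk from any vertex to an $L$-dense set is longer than $jL$ with probability at most $2^{-j}$.

\subsection{Walks that survive must intersect}

When $L$ is fixed, $\nu$ denotes the law of $Z_{\sigma_L}$ for a walk $Z$ from a uniform vertex. A \emph{$\nu$-walk} is a walk whose starting point has law $\nu$.

\begin{lemma}\label{lem:intersect}
Assume $\HH(r,L,1/64)$, and let $K$ and $q$ be such that $\max f_{4L}>1/2$. Then the sets visited before absorption by two independent $\nu$-walks intersect with probability at least $cr^{-3}$.
\end{lemma}
\begin{proof}
Let $\Phi(A):=\P(Z[L]\cap A\ne\emptyset)$. The hypothesis says that $\E_x(1-\Phi(X[L]))^r\le1/64$. Hence
\begin{equation}\label{eq:Phi}
\P_x\bigl(\Phi(X[L])<1/(2r)\bigr)\le1/32\qquad\text{for every }x.
\end{equation}

\emph{1) The set $B:=\{f_{2L}>1/8\}$ has $\nu(B)\ge1/(16r)$.}
Take $x$ with $f_{4L}(x)>1/2$. By Lemma \ref{lem:markov} a), $X[L]$ is contained in $A:=\{f_{3L}>1/4\}$ with probability at least $1/4$. By \eqref{eq:Phi}, $\Phi(A)\ge1/(2r)$. If $Z$ hits $A$ at a time $\tau\le\sigma_L$, then by Lemma \ref{lem:markov} a) it stays in $B$ during $[\tau,\sigma_L^\tau]$ with conditional probability at least $1/8$. This interval contains $\sigma_L$, which proves the claim.

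\emph{2) Two walks from $\nu(\cdot\mid B)$ intersect before absorption with probability at least $c/r$.}
Run $N:=2^{12}r$ independent such walks $X^1,\dots,X^N$. Put $R_i:=X^i[L]$, and let $\tilde R_i$ be the set visited by $X^i$ before absorption. Call $i$ \emph{useful} if $X^i$ is not absorbed by time $\sigma_L$, $R_i\subseteq\{f_L>1/16\}$, and $\Phi(R_i)\ge1/(2r)$. By Lemma \ref{lem:markov} a) and \eqref{eq:Phi}, this has probability at least $1/32$.

Let $S_i$ be the set of vertices from which a new walk hits $\bigcup_{l\ne i}\tilde R_l$ before absorption with probability at least $1/32$. Call $i$ \emph{lonely} if it is useful and $R_i\cap S_i=\emptyset$. The sets $R_i$ with $i$ lonely are disjoint. From any vertex of one of them, a new walk avoids all the others up to time $\sigma_L$ with probability at least $1/16-1/32=1/32$. By \eqref{eq:sigma}, the number of these sets met by $Z[L]$ is therefore dominated by a geometric variable of mean $32$. Each of them is met with probability at least $1/(2r)$, so there are at most $64r$ lonely indices.

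It follows that the expected number of useful indices that are not lonely is at least $N/32-64r=N/64$. By symmetry, $X^1$ hits $S_1$ before absorption with probability at least $1/64$. The set $S_1$ depends only on the other walks, so the strong Markov property shows that $\tilde R_1$ meets $\bigcup_{l>1}\tilde R_l$ with probability at least $2^{-11}$. Hence $\P(\tilde R_1\cap\tilde R_2\ne\emptyset)\ge2^{-11}/N$.

Multiplying this by $\nu(B)^2$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:dense}
Assume $\HH(r,L,1/64)$. Start Wilson's algorithm from a given tree $K_0$, and run it from $m$ independent points of law $\nu$. The resulting tree $K$ fails to be $4L$-dense with probability at most $Cr^3/m$.
\end{lemma}
\begin{proof}
Continue the algorithm from two more independent points. The $m+2$ paths from the points to $K_0$ are exchangeable. Let $E_{il}$ be the event that paths $i$ and $l$ share a vertex that is neither in $K_0$ nor on any of the other paths. For fixed $i$ this holds for at most one $l$, since path $l$ has to join path $i$ strictly before all the others do. Hence $\P(E_{m+1,m+2})\le1/(m+1)$. On the other hand, if $K$ is not $4L$-dense, then Lemma \ref{lem:intersect} and \eqref{eq:LPS} show that $E_{m+1,m+2}$ has conditional probability at least $cr^{-3}$.
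\end{proof}

\subsection{From intersections to the diameter}

Lemma \ref{lem:dense} will control all branches except the first few. These are handled by the next lemma.

\begin{lemma}\label{lem:base}
For every $\delta>0$ there are $\alpha>0$ and $C$ such that $\HH(1,L,\alpha)$ implies $\P(d_T(x,y)>CL)\le\delta$ for all vertices $x,y$.
\end{lemma}
\begin{proof}
We take $\alpha\le1/64$. By continuity, we can choose $q$ such that $\max f_{4L}^{\emptyset}=2/3$. Then every walk is killed by time $\sigma_{4jL}$, except with probability $(2/3)^j$. By Lemma \ref{lem:intersect}, two killed $\nu$-walks intersect with probability at least $c$. Let $h(A)$ be the probability that a killed $\nu$-walk visits $A$.

\emph{1) Finding a good path.}
Killing is the same as jumping to a new vertex $\partial$, joined to each $z$ with conductance $\frac q{1-q}\sum_{z'}c(z,z')$. Run Wilson's algorithm on this network, with root $\partial$, from independent points $x_1,\dots,x_m$ of law $\nu$. Let $\gamma_i$ be the path added in step $i$.

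Suppose that the paths so far cover the set $K$ of original vertices. The next two killed walks intersect before absorption in $K$ with probability at least $c-2h(K)$. By \eqref{eq:LPS}, one of them ends on an earlier path, rather than at $\partial$, with probability at least some absolute $c'>0$. So, except with probability $(1-c')^{\lfloor m/2\rfloor}$, there are $i<l$ such that walk $l$ ends at an original vertex $z$ of $\gamma_i$. The tree path from $x_i$ to $x_l$ then consists of $\gamma_l$ and the initial segment of $\gamma_i$ up to $z$.

Let $\eta>0$. The initial segments of $\gamma_i$ with $h<\eta$ are nested, and walk $l$ visits the longest of them with probability less than $\eta$. So, except with probability $m^2\eta$, the segment above has $h\ge\eta$. Also, except with probability $m(2/3)^j$, every $\gamma_i$ has length at most $4jL$.

Call a path in $K_n$ \emph{good} if it has length at most $8jL$ and $h\ge\eta$. Choose $m$, then $\eta$, then $j$, depending only on $\delta$, so that the three exceptional probabilities sum to at most $\delta/2$ and $(2/3)^j\le\eta/2$. By domination, with probability at least $1-\delta/2$ there is a pair $x_i,x_l$ whose path in $T$ is good. Here the points are independent of $T$.

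\emph{2) A good path $\gamma$ is hit from everywhere.}
From now on there is no killing. A $\nu$-walk hits $\gamma$ by time $\sigma_{4jL}$ with probability at least $\eta/2$. Let $W$ be the set of vertices from which the walk hits $\gamma$ by time $\sigma_{5jL}$ with probability at least $\eta/4$. The walk $Z$ after time $\sigma_L$ is a $\nu$-walk. Applying the strong Markov property and \eqref{eq:sigma} at the first time when $Z$ is outside $W$, we get
\[
\eta/2\le\P(Z[L]\subseteq W)+\eta/4.
\]
Now take $\alpha\le\eta/8$. By $\HH(1,L,\alpha)$, for every starting point we have $\P(X[L]\cap W=\emptyset)\cdot\eta/4\le\alpha$. So the walk from any vertex hits $W$ by time $\sigma_L$ with probability at least $1/2$, and it hits $\gamma$ by time $\sigma_{6jL}$ with probability at least $\eta/8$.

\emph{3) Conclusion.}
Condition on the path of $T$ between $x_i$ and $x_l$, and suppose that it is good. By Wilson's algorithm and Lemma \ref{lem:markov} c), each of $x$ and $y$ is farther than $6jj'L$ from it with probability at most $(1-\eta/8)^{j'}$. Take $j'$ large and sum over the at most $m^2$ pairs.
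\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Put $L_j:=\lceil2^{-j/2}L\rceil\le2^{1-j/2}L$, and let $\nu_j$ be the measure $\nu$ for the span $L_j$. Fix a root $o$. Run Wilson's algorithm in rounds $j=0,\dots,I$, using $m_j:=A\cdot32^{4j}$ independent points of law $\nu_j$ in round $j$. Let $K_j$ be the tree after round $j$.

By Lemma \ref{lem:dense}, we can choose the integer $A=A(\delta)$ so that every $K_j$ is $4L_j$-dense, except with probability $\delta/3$. By Lemma \ref{lem:base}, applied with $\delta/(3A)$, all of $K_0$ is within distance $C(\delta)L$ of $o$, except with probability $\delta/3$.

If $K_{j-1}$ is $4L_{j-1}$-dense, then all of $K_j$ is within distance $4A'jL_{j-1}$ of $K_{j-1}$, except with conditional probability $m_j2^{-A'j}$. If $K_I$ is $4L_I$-dense, then every vertex is within distance $4A'\lceil\log n\rceil L_I$ of $K_I$, except with conditional probability $n2^{-A'\log n}$. For a large integer $A'=A'(\delta)$, these probabilities sum to at most $\delta/3$. The distances sum to at most $C(\delta)L$, because $2^{-I/2}\log n\le1$.
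\end{proof}

\section{The random walk on the Poisson tree}\label{sec:tree}

Let $\T$ be the rooted random tree in which the labels of the edges from each vertex to its children form an independent Poisson process of rate one on $(0,n)$. An edge with label $t$ has conductance $w(t)$. The walk starts at the root; if the root has no children, it stays there.

\subsection{Heuristics behind the parameter}
This subsection is not used in the proofs. Along a path of edges with labels at most $1$, the resistance reaches $s$ after about $1/a(s)$ steps. We will see that a vertex has conductance at least $1/s$ to infinity with probability about $b(s)$. At $s=s_*$, both effects appear after $1/\eps_*$ steps. So the walk moves through nearly critical pieces of height $1/\eps_*$ and volume $\eps_*^{-2}$. There are about $n\eps_*^3$ such pieces in $K_n$. By the birthday problem, a long path of the tree crosses $\sqrt{n\eps_*^3}$ of them, which suggests the length $\sqrt{n\eps_*}$. The smaller clusters between the pieces may contribute as much again on each dyadic scale of sizes.

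\subsection{The effective conductance}

We first note that
\begin{equation}\label{eq:ratio}
\frac{b(\lambda s)}{a(\lambda s)}\ge\frac{\sqrt\lambda}2\cdot\frac{b(s)}{a(s)}\qquad(\lambda\ge1).
\end{equation}
Indeed, $b(\lambda s)=\sqrt\lambda\,b(s)$ if $\lambda s\le1/w(1)$, and $a(\lambda s)\le2a(s)/\lambda$ if $s\ge1/w(1)$. In general, split the interval $[s,\lambda s]$ at $1/w(1)$.

Mark the vertices of $\T$ independently with probability $h\in[0,1/2]$. Let $\C$ be the effective conductance from the root to the union of the marked vertices and infinity, with $\C=\infty$ if the root is marked. Put $\psi_h(s):=\E[1-e^{-s\C}]$ and $\psi:=\psi_0$. These functions are increasing and concave, and $\psi_h(s)\le\E\min(1,s\C)\le2\psi_h(s)$.

\begin{lemma}\label{lem:cond}
\begin{itemize}
\item[a)] $\psi_h(s)\lesssim b(s)+\sqrt h$ for all $s>0$.
\item[b)] $\psi(s)\gtrsim\bar b(s):=\min(1,b(s))$ for all $s\ge s_*$.
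\end{itemize}
\end{lemma}
\begin{proof}
Write $\ser(x,y):=xy/(x+y)$. The series and parallel laws and the Laplace functional of a Poisson process give
\begin{equation}\label{eq:rde}
-\log(1-\psi_h(s))=-\log(1-h)+\int_0^n\E\bigl[1-e^{-s\,\ser(w(t),\C)}\bigr]\,dt.
\end{equation}
The integral over $(0,1)$ lies between $(1-a(s))\psi_h(s)$ and $\psi_h(s)$. For the lower bound, note that $\varphi(y):=(1-e^{-1/y})^{-1}$ satisfies $\varphi\ge1$ and $\varphi'\le1$. Hence $\varphi(y+z)\le(1+z)\varphi(y)$, and we take $y=1/(s\C)$ and $z=1/(sw(t))$.

Put $v(t)=v_s(t):=\min(w(t),1/s)$. For $t>1$, the integrand in \eqref{eq:rde} is comparable to $\E\min(1,sw(t),s\C)=sv(t)\,\E\min(1,\C/v(t))$. So the integral over $(1,n)$ is comparable to
\[
Q(s):=s\int_1^nv(t)\,\psi_h(1/v(t))\,dt.
\]

\emph{a)} Since $-\log(1-x)\ge x+x^2/2$, we get $\psi_h(s)^2\lesssim Q(s)+h$. Fix $s_0$, and put
\[
\Gamma:=\sup_{s\ge s_0}\frac{\psi_h(s)}{\sqrt s}<\infty,\qquad B:=\frac{b(s_0)}{\sqrt{s_0}}=\int_1^2\sqrt{v_{s_0}(t)}\,dt+\sqrt S.
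\]
For $s\ge s_0$ we have $1/v_s\ge s_0$ and $v_s\le v_{s_0}$, so $Q(s)/s\le\Gamma B+B^2$. Hence $\Gamma^2\lesssim\Gamma B+B^2+h/s_0$. This gives $\Gamma\lesssim B+\sqrt{h/s_0}$, which is the claim at $s_0$.

\emph{b)} Let $h=0$. If $\psi(s)\le1/2$, then $-\log(1-\psi)\le\psi+\psi^2$, so
\begin{equation}\label{eq:rdelow}
\psi(s)^2+a(s)\psi(s)\gtrsim Q(s).
\end{equation}
Let $A\ge1$ be an absolute constant to be chosen, and put $\kappa:=\inf_{s\ge As_*}\psi(s)/\bar b(s)$. The edges with label at most $2$ form a supercritical Galton--Watson tree, which is transient when it is infinite \cite[Chapters 3 and 5]{LP16}. So $\psi>0$, and hence $\kappa>0$.

Let $s\ge As_*$. For $1<t<2$, the definition of $b$ gives $\bar b(1/v(t))\ge v(t)^{-1/2}\int_t^2\sqrt v$. For $t\ge2$ it gives $\bar b(1/v(t))=1$. Therefore
\[
Q(s)\ge\kappa\Bigl[\frac s2\Bigl(\int_1^2\sqrt v\Bigr)^2+s\int_2^nv\Bigr].
\]
The bracket is at least $\bar b(s)^2/3$: its first term is $1/2$ if $sw(2)\ge1$, and its second term is $sS$ otherwise. The bracket is also at least $sS/(1+sw(2))\ge a(s)sS$. So the right side of \eqref{eq:rdelow} can be replaced by $c_1\kappa\max(\bar b^2,asS)$, where $c_1$ does not depend on $A$.

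Suppose that $\kappa\le\min(1/4,c_1/8)$, and choose $s\ge As_*$ with $\psi(s)\le2\kappa\bar b(s)$. At this $s$ we obtain
\[
2a\bar b\ge\frac{c_1}2\max(\bar b^2,asS).
\]
Thus $sS\le4/c_1$ and $\bar b\le4a/c_1$. The first inequality gives $b\lesssim\bar b$, and then the second gives $b(s)\lesssim a(s)$. For large $A$ this contradicts \eqref{eq:ratio}. So $\kappa\gtrsim1$, and by concavity $\psi(s)\ge\psi(As)/A\gtrsim\bar b(s)$ for all $s\ge s_*$.
\end{proof}

\subsection{The depth of the walk}

In this subsection $h=0$. For a vertex $x$, let $\C_x^\uparrow$ be the conductance from $x$ to infinity after the descendants of $x$ are deleted. Both $\C_x^\uparrow$ and the event that $x$ is visited are independent of the subtree below $x$. Given that $x$ is visited and $\C_x^\uparrow=y$, the walk escapes to infinity through the descendants of $x$ with probability
\begin{equation}\label{eq:p}
p(y):=\E\frac{\C}{\C+y}\ge\frac12\psi(1/y).
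\end{equation}
In that case we say that $x$ is \emph{on the ray}. Each generation has at most one vertex on the ray. Values at $y=0$ are understood as limits.

\begin{lemma}\label{lem:gen}
The expected number $z_j$ of vertices of generation $j$ that the walk ever visits satisfies $z_j\lesssim\min(j+1,1/\eps_*)$.
\end{lemma}
\begin{proof}
By the Mecke formula for Poisson processes, a visited vertex with $\C_x^\uparrow=y$ has on average
\[
g(y):=\int_0^n\E\frac{w(t)}{w(t)+y+\C}\,dt
\]
visited children. We claim that
\begin{equation}\label{eq:pointwise}
g(y)\le1-\eps_*/2+Cp(y)\qquad\text{for all }y>0,
\end{equation}
and hence also for $y=0$. Summing \eqref{eq:pointwise} over the visited vertices of generation $j$ gives $z_{j+1}\le(1-\eps_*/2)z_j+C$, which proves the lemma.

Put $s:=1/y$, and let $g_2(y)\le sS$ be the part of the integral over $(2,n)$. Then
\[
g(y)\le1-a(s)+\int_1^2\min\bigl(1,\sqrt{sw(t)}\bigr)\,dt+g_2(y).
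\]
If $s\le s_*/64$, then $b(s)\le a(s)/4<1$ by \eqref{eq:ratio}. So $g(y)\le1-a(s)+b(s)\le1-\eps_*/2$.

If $s>s_*/64$, then \eqref{eq:p}, concavity and Lemma \ref{lem:cond} b) give $p(y)\gtrsim\bar b(64s)$. This dominates both $\eps_*$ and the integral over $(1,2)$. It remains to show that $g_2(y)\lesssim p(y)$. With an independent copy $\C'$ of $\C$, the Mecke formula gives
\[
p(y)=\int_0^n\E\frac{\ser(w(t),\C')}{\ser(w(t),\C')+y+\C}\,dt\ge\int_2^np(w(t))\,\E\frac{w(t)}{w(t)+y+\C}\,dt.
\]
For $t\ge2$ we have $b(1/w(t))\ge1$, so $p(w(t))\gtrsim1$ by Lemma \ref{lem:cond} b).
\end{proof}

\subsection{The weak edges}

\begin{notation}\label{not:V}
We now run walks in continuous time, jumping along each edge $e$ at rate $c(e)$. The \emph{size} of a walk is the number of distinct vertices it has visited, and $\ell_x$ is the time it has spent at $x$. We put
\[
V(t):=\sum_{x\text{ visited}}\bigl(1-e^{-w(t)\ell_x}\bigr),\qquad Y:=\int_0^nV(t)\,dt,\qquad G:=\int_1^nV(t)\,dt.
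\]
An edge is \emph{weak} if its label exceeds $1$. The number of vertices first reached through a weak edge is denoted by $J$.
\end{notation}

Average over $\T$, and reveal only the trajectory and the labels of the crossed edges. Then the walk at $x$ jumps to a new child, with label in $dt$, at rate $w(t)e^{-w(t)\ell_x}dt$. So $Y$ is the compensator of the size, and $G$ is the compensator of $J$.

\begin{lemma}\label{lem:weak}
Let $M\ge2$ and $\eps_M:=\max(\eps_*,M^{-1/2})$. Stop the walk on $\T$ if its size reaches $M$.
\begin{itemize}
\item[a)] $\E G=\E J\lesssim\eps_MM$.
\item[b)] For $x\ge0$, the probability that the size reaches $M$ with $G\le x$ is $\lesssim(1+x)/(\eps_MM)$. The same holds with $J$ in place of $G$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:log}
Suppose that $w(t)\le S$ for all $t>1$, and that $\eps$ is smaller than a suitable absolute constant. For $H\ge\eps^{-1/2}$, the expected number of weak edges within distance $H$ of the root that the walk ever crosses is $\lesssim H/\log(2/\eps)$.
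\end{lemma}

Both proofs use the following computation. The \emph{cluster} of $z$ consists of the vertices reached from $z$ by downward paths without weak edges. By the Mecke formula, the expectation of a sum over the vertices $x$ of the cluster at distance $i$ from $z$ is an expectation for a single path $z=x_0,\dots,x_i=x$. This path has independent uniform labels in $(0,1)$, and an independent copy of $\T$ is attached to each $x_l$. We call the conductance of that copy the \emph{side conductance} of $x_l$. It has the law of $\C$, also in the presence of marks.

Let $R$ be the resistance of the path, and let $\Gamma$ be the sum of the side conductances of $x_0,\dots,x_{i-1}$. Markov's inequality for $\min(1,4R/s)$ and $\min(1,s\Gamma)$ gives
\begin{equation}\label{eq:path}
\P(R>s/4\text{ or }\Gamma>1/s)\le8i\,a(s)+2i\,\psi_h(s).
\end{equation}
Suppose that $R\le s/4$, that $\Gamma\le1/s$, and that the edge above $z$ has conductance at most $1/s$. Put voltage $1$ at $x$, and voltage $0$ at the parent of $z$, at the other marked vertices and at infinity. The current along the path is at most $2/s$, so the voltage at $z$ is at least $1/2$. Thus the walk from $z$ reaches $x$, before any other marked vertex, with probability at least $1/2$. If $h=0$, we also have $\C_x^\uparrow\le2/s$.

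\begin{proof}[Proof of Lemma \ref{lem:weak}]
\emph{a)} Since $J\le M$, we may assume that $\eps_M$ is small. Take $h:=1/M$, and stop the walk at the first marked vertex instead. The number $N$ of visited vertices has $\E N\le M$. Given the trajectory, the first $M$ vertices are unmarked with probability at least $1/4$. So it suffices to bound $\E J$ for this new stopping rule.

Choose $s\ge s_*$ with $b(s)=\eps_M$. Then $a(s)\le\eps_M$, and $\psi_h(s)\lesssim\eps_M$ by Lemma \ref{lem:cond} a). Since $b(s)<1$, the set $\{t>1:w(t)>1/s\}$ has measure at most $\eps_M$. So the expected number of crossed weak edges with conductance greater than $1/s$ is at most $\eps_M\E N$.

Let $J'$ count the other crossed weak edges. The bound in \eqref{eq:path} is at most $1/2$ for all $i\le c/\eps_M$. So after each edge counted by $J'$, the walk visits on average at least $c/(4\eps_M)$ vertices of the cluster below that edge. These clusters are disjoint, so $\E J'\lesssim\eps_M\E N$.

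\emph{b)} Let $h=0$. Let $N_z$ be the number of vertices of the cluster of $z$ that are ever visited. We claim that, given the past at the first visit to $z$,
\begin{equation}\label{eq:Nz}
\E\min(N_z,M)\lesssim1/\eps_M.
\end{equation}
The bound $C\sqrt M$ holds because the cluster is a critical Poisson Galton--Watson tree.

For the bound $C/\eps_*$, put $i_0:=\lceil1/\eps_*\rceil$, and cut the path from $z$ to $x$ into blocks of $2i_0$ edges. In a block, let $\Gamma'$ be the sum of the side conductances of the first $i_0$ vertices, and let $R'$ be the resistance of the last $i_0$ edges. The probability of ever hitting $x$ is a voltage that increases along the path. By Ohm's law, it increases across the block by a factor of at least $1+R'\Gamma'$. The variables $\Gamma'$ and $R'$ are independent, and
\[
\E e^{-s_*\Gamma'}=(1-\psi(s_*))^{i_0}\le e^{-c},\qquad \E e^{-R'/s_*}\le(1-a(s_*))^{i_0}\le e^{-1}.
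\]
Hence $\E(1+R'\Gamma')^{-1}\le1-c$. The blocks are independent, so $\E N_z\le\sum_i(1-c)^{\lfloor i/(2i_0)\rfloor}\lesssim1/\eps_*$. This proves \eqref{eq:Nz}.

Now stop the walk also when $G$, or $J$, exceeds $x$. In both cases $\E J\le x+1$. The visited vertices lie in the clusters of the root and of $J$ other vertices. By \eqref{eq:Nz}, the expected size is $\lesssim(1+x)/\eps_M$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:log}]
Let $h=0$, and let $c_0$ be a small absolute constant. For $1\le i\le\eps^{-1/2}$, choose $s$ with $b(s)=c_0/i$. If $\eps\le c_0^2$, then $s\ge s_*$, and the bound in \eqref{eq:path} is at most $1/2$. Since $sS\le b(s)^2\le1$, every weak edge has conductance at most $1/s$.

Consider a crossed weak edge with lower endpoint $z$. By the computation following \eqref{eq:path}, the cluster of $z$ contains a vertex on the ray at distance $i$ from $z$ with conditional probability at least $p(2/s)/4\gtrsim\psi(s)\gtrsim1/i$. Summing over $i$, the cluster contains on average $\gtrsim\log(2/\eps)$ vertices on the ray within distance $\eps^{-1/2}$ of $z$. The clusters are disjoint, and the ray has at most $2H+1$ vertices within distance $2H$ of the root.
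\end{proof}

\section{$\wst_n^\mu$ on random electric networks}\label{sec:Kn}

We put
\[
D:=\sqrt{n\eps},\qquad M_*:=\sqrt{n/\eps}=D/\eps=n/D.
\]
Then $n^{1/2}\le M_*\le n^{2/3}\le D^2$ and $\eps^2M_*\ge1$. Also, $\eps_M\ge\eps$ for $M\le M_*$. We may assume that $n$ is larger than a threshold depending only on $\delta$, since smaller $n$ can be absorbed into $C(\delta)$.

\subsection{Exploring the network by random walks}

An \emph{exploration} is a finite sequence of continuous-time walks on the same random network. Each starts at a new independent uniform vertex and is stopped at a stopping time. We reveal only the trajectories and the labels of the crossed edges. Notation \ref{not:V} applies to an exploration, with $\ell_x$ the total time spent at $x$ by its walks. A vertex is \emph{discovered} at its first visit. An edge is a \emph{surplus edge} if both of its endpoints are already discovered when it is first crossed.

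Put
\[
m(s):=\int_0^n(1-e^{-sw(t)})\,dt,\qquad F(s):=1-m(s)/n.
\]
Then $Y=\sum_xm(\ell_x)$. Given the past, the labels of the uncrossed edges are independent, and the label of $xy$ has density proportional to $e^{-w(t)(\ell_x+\ell_y)}$. So, when the walker is at $x$, it crosses an uncrossed edge $xy$, and finds its label in $dt$, at rate
\begin{equation}\label{eq:rate}
\frac{w(t)\,e^{-w(t)(\ell_x+\ell_y)}}{nF(\ell_x+\ell_y)}\,dt.
\end{equation}
We always have $m(\ell_x)\le1+G$. Since $m$ is subadditive, $F(\ell_x+\ell_y)\ge1/2$ as long as $G\le n/10$.

\begin{lemma}\label{lem:surplus}
As long as the size is at most $M$ and $G\le n/10$, the compensator of the number of surplus edges is at most
\[
\frac{2M}n\bigl(2G+\sup(\mathrm{size}-Y)\bigr),
\]
where the supremum is over the past.
\end{lemma}
\begin{proof}
Put $A(t):=\mathrm{size}-V(t)=\sum_xe^{-w(t)\ell_x}$. By \eqref{eq:rate}, the compensator is at most
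\[
\frac2n\int_0^n\Bigl(\int A(t)\,dV(t)\Bigr)dt,
\]
where the inner integral is over time, with the label $t$ fixed. For $t>1$, we bound the inner integral by $MV(t)$.

Let $t\le1$. Between discoveries, $A(t)^2/2$ decreases by $A(t)\,dV(t)$. At a discovery, it increases by at most the new value of $A(t)$. So the inner integral is at most the sum of the values of $A(t)$ at the discoveries, of which there are at most $M$. Finally, $\int_0^1A(t)\,dt=\mathrm{size}-Y+G$.
\end{proof}

\begin{lemma}\label{lem:coupling}
Let $n^{0.4}\le M\le M_*$. Run two walks on the same random network on $K_n$, from independent uniform vertices, each until its own size is $M$. They can be coupled with walks on two independent copies of $\T$ so that, except with probability $C(M/M_*)^{3/2}$, the two pairs agree up to the names of the vertices, including labels and times. In particular, the two walks on $K_n$ are then disjoint.
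\end{lemma}
\begin{proof}
Consider the modified exploration of $K_n$ in which the jumps along surplus edges are suppressed and the second walk starts at an undiscovered vertex. By \eqref{eq:rate}, it differs from the exploration of the two trees only in that the discovery rates are multiplied by $\rho:=(1-\mathrm{size}/n)/F(\ell_x)$.

Stop both processes if $Y$ reaches $4M$. On the trees, the increments of $Y$ between discoveries are independent standard exponentials, so this happens with probability at most $e^{-cM}$. Before that time, $|\rho-1|\lesssim M/n$. The relative entropy of the tree process with respect to the modified one is therefore
\[
\E\int(\rho-1-\log\rho)\,dY\lesssim M^3/n^2.
\]
By Pinsker's inequality, their total variation distance is $\lesssim M^{3/2}/n$.

The true exploration can be coupled with the modified one until it crosses a surplus edge, or the second walk starts at a discovered vertex. The latter has probability $M/n$. The former has probability at most the expected minimum of $1$ and the bound of Lemma \ref{lem:surplus}, computed along the modified exploration. Up to the total variation error, we may compute it on the trees. There $\E\sup(\mathrm{size}-Y)\lesssim\sqrt M$ by Doob's inequality, and $\E G\lesssim\eps M+\sqrt M$ by Lemma \ref{lem:weak} a). The total error is
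\[
\lesssim M^{3/2}/n+\eps M^2/n\lesssim(M/M_*)^{3/2}.\qedhere
\]
\end{proof}

\subsection{The lower bounds}\label{sub:lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\eta>0$ be small, $M:=\lceil\eta M_*\rceil$ and $H:=\lceil\eta^2D\rceil$. We have $\min(H,1/\eps_*)\le1/\eps$, because either $\eps=\eps_*$ or $D=1/\eps$. By Lemma \ref{lem:gen}, the walk on $\T$ visits on average $\lesssim H/\eps\lesssim\eta M$ vertices of depth less than $H$. So it reaches size $M$ before depth $H$ with probability $O(\eta)$.

By Lemma \ref{lem:coupling}, except with probability $O(\eta)$, the first-entrance tree of the first $M$ vertices of a walk on $K_n$ has height at least $H$. By the Aldous--Broder algorithm, this is a subtree of $\wst_n^\mu$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
By the previous proof, we may assume that $\eps$ is small enough for Lemma \ref{lem:log}. Let $M:=\lceil\eta M_*\rceil$ and $H:=\lceil\eta^3D\log(2/\eps)\rceil$. For large $n$ we have $H\ge n^{1/6}\ge\eps^{-1/2}$.

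By Lemma \ref{lem:weak} b), the walk on $\T$ reaches size $M$ with $J\le\eta^2D$ with probability $O(\eta)$. By Lemma \ref{lem:log}, it crosses more than $\eta^2D$ weak edges within distance $H$ of the root with probability $O(\eta)$. So it reaches size $M$ before depth $H$ with probability $O(\eta)$, and we conclude as before.
\end{proof}

\subsection{Hitting the discovered set}

In this subsection, $\lambda_*$ is a large absolute constant, and $\lambda$ and $u$ satisfy
\[
\lambda_*\le\lambda\le(\log n)^2,\qquad M_*/\lambda\le u\le n^{0.7}.
\]
We put
\begin{equation}\label{eq:param}
k:=n/u\le\lambda D,\qquad\theta:=\max(\eps,1/k),\qquad\bar M:=\lceil\lambda^6k/\theta\rceil,\qquad\bar G:=\lambda^8k.
\end{equation}
Both $\bar M$ and $\bar G$ are at most $n^{0.7}$. For a walk $Z$ from a uniform vertex, let $\tau$ be the first time when its own size reaches $\bar M$ or its own value of $G$ reaches $\bar G$. Subscripts $U$ and $Z$ indicate to which walks the quantities of Notation \ref{not:V} refer.

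\begin{lemma}\label{lem:hit}
Let $U$ be the set discovered by an exploration, and let $Z$ be a further walk from a uniform vertex. Then
\[
\P\Bigl(\frac u4\le|U|\le3u,\ \ G_U\ge\frac{\eps u}{4\lambda},\ \ Z\text{ does not hit }U\text{ by time }\tau\Bigr)\le Ce^{-\lambda}.
\]
\end{lemma}
\begin{proof}
We show that the event implies a contradiction, outside three exceptional events of probability $O(e^{-\lambda})$.

\emph{1) The number of discoveries determines $Y$.}
There are independent standard exponentials $\xi_i$ such that the compensator of the discoveries by jumps grows by at most $\xi_i$ while the size is $i$, and by exactly $\xi_i$ if the next vertex is discovered by a jump. By \eqref{eq:rate}, this compensator grows at least as fast as $(1-i/n)Y$. So $Y_U\le\sum_{i\le|U|}\xi_i/(1-i/n)$. By the maximal form of Bernstein's inequality, except with probability $O(e^{-\lambda})$,
\begin{equation}\label{eq:YU}
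Y_U\le|U|+\frac{2|U|^2}{3n}+C\lambda\sqrt u\qquad\text{if }u/4\le|U|\le3u.
\end{equation}

Next consider $Z$ before it hits $U$ and up to time $\tau$, and let $M$ be its current size. Its discovery compensator grows at rate $(1-(|U|+M)/n)\,d\tilde Y$, where
\[
\tilde Y:=-n\sum_z\log F(\ell_z)\le Y_Z+\frac1n\sum_zm(\ell_z)^2\le Y_Z+\frac{2(\bar M+\bar G^2)}n.
\]
The last term is $O(\lambda^{18})$, which is negligible compared with $\sqrt{\bar M}\ge n^{0.15}$. With new exponentials, $\tilde Y\ge\sum_{i<M}\xi_i/(1-(|U|+i)/n)$. So, except with probability $O(e^{-\lambda})$, at all these times
\begin{equation}\label{eq:YZ}
Y_Z\ge M+\frac{M|U|}n+\frac{M^2}{2n}-C\lambda\sqrt{\bar M}.
\end{equation}

\emph{2) The hazard of hitting $U$.}
Put $v_U:=V_U/|U|$ and $v_Z:=V_Z/M$. These are nonincreasing functions from $(0,n)$ to $[0,1]$. Put $P:=\int_0^n(1-v_U)v_Z\,dt$. By \eqref{eq:rate}, the compensator of the first jump of $Z$ into $U$ is
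\[
\sum_{y\in U}\sum_z\log\frac{F(\ell_y)}{F(\ell_y+\ell_z)}\ge\sum_{y\in U}\sum_z\bigl(F(\ell_y)-F(\ell_y+\ell_z)\bigr)=\frac{|U|MP}n.
\]
It reaches $\lambda$ before the jump with probability at most $e^{-\lambda}$. So we may assume that $P\le4\lambda k/M$ at time $\tau$.

\emph{3) A deterministic inequality.}
We evaluate everything at time $\tau$. Put $d_U:=\int_0^nv_U-1$ and $d_Z:=\int_0^nv_Z-1$. By \eqref{eq:YU} and \eqref{eq:YZ}, with $\zeta:=C\lambda(u^{-1/2}+\sqrt{\bar M}/M)$,
\[
d_U\le\frac{2|U|}{3n}+\zeta,\qquad d_Z\ge\frac{|U|}n+\frac M{2n}-\zeta.
\]
Since $P\ge d_Z-d_U$, it follows that $(|U|+M)/n$ and the positive parts $d_U^+$ and $d_Z^+$ are all $\lesssim P+\zeta$.

For $v=v_U$ and for $v=v_Z$, we have
\[
\int_0^n\min(v,1-v)\le\int_0^n\bigl((1-v_U)v_Z+v_U(1-v_Z)\bigr)=2P+d_U-d_Z\le2P+2\zeta.
\]
Here we use that $v$ is monotone. If $v(1)\le1/2$, the left side is at least $\int_1^nv$. Otherwise it is at least $\int_0^1(1-v)=\int_1^nv-(\int_0^nv-1)$. In both cases $\int_1^nv\lesssim P+\zeta$. Altogether,
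\begin{equation}\label{eq:key}
\frac{G_U}{|U|}+\frac{G_Z}M+\frac{|U|+M}n\lesssim\lambda\Bigl(\frac{k+\sqrt{\bar M}}M+u^{-1/2}\Bigr).
\end{equation}

\emph{4) Neither stopping condition can hold.}
If $M=\bar M$, then the left side of \eqref{eq:key} is
\[
\gtrsim\frac\theta\lambda+\frac{\lambda^6}{u\theta}\gtrsim\frac\theta\lambda+\lambda^{5/2}u^{-1/2},
\]
by the inequality of arithmetic and geometric means. Since $1/k\le\theta$, the right side is $\lesssim\lambda^{-2}\theta+\lambda u^{-1/2}$. This is impossible if $\lambda_*$ is large.

Multiplying \eqref{eq:key} by $M\le\bar M$, and using $\sqrt{\bar M}\lesssim\lambda^3k$ and $\theta^2u\ge\eps^2M_*/\lambda\ge1/\lambda$, we get
\[
G_Z\lesssim\lambda\bigl(k+\sqrt{\bar M}+\bar Mu^{-1/2}\bigr)\lesssim\lambda^{15/2}k.
\]
So $G_Z=\bar G$ is impossible as well.
\end{proof}

\begin{lemma}\label{lem:span}
Except with probability $Ce^{-\lambda}$, the span of $Z$ up to time $\tau$ is less than $\lambda^{25}k\log(2/\eps)$.
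\end{lemma}
\begin{proof}
We consider $Z$ as an exploration by itself. Each bound below fails with probability $O(e^{-\lambda})$. We use that a counting process with a continuous compensator is a time-changed Poisson process.

By \eqref{eq:YZ} with $U=\emptyset$ and Lemma \ref{lem:surplus}, the surplus compensator is
\[
\lesssim\bar M\bar G/n\lesssim\lambda^{14}k^2/(\theta n)\le\lambda^{16}.
\]
So there are $O(\lambda^{16})$ surplus edges.

Cut the first-entrance tree into pieces by removing its edges with label greater than $1-\theta$. The compensator of $J$ is at most $2\bar G$, so $J\lesssim\lambda^8k$. When a vertex is discovered, the labels of its edges to the undiscovered vertices are independent and uniform. This remains true if we have revealed all labels at the previously discovered vertices. So the number of tree edges with label in $(1-\theta,1]$ is dominated by a $\mathrm{Bin}(n\bar M,\theta/n)$ variable, and it is $O(\lambda^6k)$. Hence there are $O(\lambda^8k)$ pieces.

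For the same reason, the pieces can be embedded, in their order of appearance, into independent Galton--Watson trees with offspring law $\mathrm{Bin}(n,(1-\theta)/n)$. The height $H$ of such a tree satisfies $\P(H\ge i)\lesssim e^{-\theta i/2}/i$ for $i\ge1$. This follows from a first moment bound for the first half of the generations and Kolmogorov's estimate for the second half. Consequently,
\[
\E e^{\theta(1+H)/4}\le1+C\theta\log(2/\theta).
\]
By the exponential Markov inequality, the sum of $1+H$ over all pieces is
\[
\lesssim\lambda^8k\log(2/\theta)+\lambda/\theta\lesssim\lambda^8k\log(2/\eps).
\]
This bounds the height of the first-entrance tree. A self-avoiding path of crossed edges consists of surplus edges and of tree paths between them. So its length is $O(\lambda^{24}k\log(2/\eps))$.
\end{proof}

\subsection{The upper bound}\label{sub:upper}

Lemmas \ref{lem:hit} and \ref{lem:span} concern a walk from a uniform vertex, while $\HH$ concerns every starting vertex. We pass from one to the other by letting the walk hit a nested sequence of discovered sets.

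\begin{prop}\label{prop:H}
Let $I:=\lceil\sqrt{\log n}\rceil$. For all $\alpha,\delta>0$ there is $C$ such that, for large $n$ and $L:=\lceil CD\log(2/\eps)\rceil$, the network satisfies $\HH(32^j,\lceil2^{-j/2}L\rceil,\alpha)$ for all $j=0,\dots,I$ with probability at least $1-\delta$.
\end{prop}
\begin{proof}
Let $\eta>0$ be small. For $0\le i\le I$, put
\[
r_i:=32^i,\qquad M_i:=\lceil\eta16^{-i}M_*\rceil,\qquad u_i:=r_iM_i,\qquad\lambda_i:=(i+1)^2/\eta.
\]
For large $n$, we have $M_i\ge n^{0.4}$, and the pair $(\lambda_i,u_i)$ is admissible in the previous subsection. Define $k_i,\bar M_i,\bar G_i$ by \eqref{eq:param}. Then $2^{-i}D\le k_i\le2^{-i}D/\eta$ and $\bar M_i\ge4^{-i}M_*\ge M_i$. Put $L_i:=\lceil\lambda_i^{25}k_i\log(2/\eps)\rceil$.

Given the network, \emph{round $i$} consists of $r_i$ independent walks from uniform vertices, each run until its size is $M_i$. We order all the walks, round by round.

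\emph{1) Many walks of each round are regular and isolated.}
Call a walk of round $i$ \emph{regular} if, at its end, its span is less than $L_i$ and its own $G$ is at least $\eps M_i/\lambda_i$. By Lemmas \ref{lem:weak} and \ref{lem:coupling}, we have $\eps M_i/\lambda_i\le G<\bar G_i$ except with probability $O(1/\lambda_i)$. Together with Lemma \ref{lem:span}, this shows that a walk is irregular with probability $O(1/\lambda_i)$. By Markov's inequality, except with probability $O(\eta)$, each round $i$ has at most $r_i/4$ irregular walks.

Call a walk \emph{isolated} if it is disjoint from all earlier walks. For a walk of round $j$, consider the probability, given this walk and the network, that a new walk of size $M_j$ from a uniform vertex meets it. Let $\pi$ be the sum of these probabilities over all walks of all rounds. By Lemma \ref{lem:coupling},
\[
\E\pi\lesssim\sum_jr_j(M_j/M_*)^{3/2}\lesssim\eta^{3/2}.
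\]
So $\pi\le\eta$ except with probability $O(\sqrt\eta)$.

The sizes $M_i$ decrease. Hence, given the network and the earlier walks, a walk fails to be isolated with probability at most the part of $\pi$ that comes from those earlier walks. So the probability that $\pi\le\eta$ and at least half of round $i$ is not isolated is at most $2^{r_i}\eta^{r_i/2}$.

Let $\mathcal E$ be the event that every round $i$ has at least $r_i/4$ walks that are both regular and isolated. We have shown that $\P(\mathcal E)\ge1-O(\sqrt\eta)$.

\emph{2) Nested sets.}
Fix $j\le I$, and form an exploration from the rounds $j,\dots,I$. Stop a walk of round $i$ when its size reaches $M_i$, when its span reaches $L_i$, or when it visits a vertex discovered by an earlier walk of this exploration. Let $U_{j,i}$ be the set discovered by the end of round $i$. Regular isolated walks are not stopped early. So $\mathcal E$ implies the event
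\[
\mathcal E_{j,i}:=\bigl\{u_i/4\le|U_{j,i}|\le3u_i,\ \ G_{U_{j,i}}\ge\eps u_i/(4\lambda_i)\bigr\}.
\]
Let $\phi_{j,i}$ be the function $f_{L_i}^K$ of Section \ref{sec:det} for $K=U_{j,i}$. By Lemmas \ref{lem:hit} and \ref{lem:span},
\begin{equation}\label{eq:avg}
\E\Bigl[\frac1n\sum_x\phi_{j,i}(x)\,;\ \mathcal E_{j,i}\Bigr]\le Ce^{-\lambda_i}.
\end{equation}

Put $p_i:=\eta2^{-i}$. The function $\phi_{j,i}$ vanishes on $U_{j,i}$. Every other vertex of $U_{j,i+1}$ is visited by a walk of round $i+1$ before that walk hits $U_{j,i}$. By Lemma \ref{lem:markov} b) and \eqref{eq:avg}, for $i<I$,
\[
\P\Bigl(\mathcal E_{j,i},\ \max_{U_{j,i+1}}\phi_{j,i}>p_i\Bigr)\le Cr_{i+1}e^{-\lambda_i}/p_i.
\]
For the last round, \eqref{eq:avg} gives directly
\[
\P\Bigl(\mathcal E_{j,I},\ \max_x\phi_{j,I}(x)>p_I\Bigr)\le Cne^{-\lambda_I}/p_I.
\]
Since $\lambda_I\ge(\log n)/\eta$, these bounds sum to $O(\eta)$ over all $j\le i\le I$.

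\emph{3) Conclusion.}
Except with probability $O(\sqrt\eta)$, the event $\mathcal E$ holds and none of the events just estimated occurs. Put $\Lambda_j:=L_j+\dots+L_I$. Applying Lemma \ref{lem:markov} d) successively with $K'=U_{j,I},U_{j,I-1},\dots,U_{j,j+1}$ and $K=U_{j,j}$, we get
\[
\max_xf_{\Lambda_j}^{U_{j,j}}(x)\le\sum_{i=j}^Ip_i\le2\eta\qquad\text{for every }j.
\]
The set $U_{j,j}$ is covered by the sets $Z[\Lambda_j]$ of $r_j$ independent walks from uniform vertices. By Markov's inequality, outside a set of networks of probability $O(\eta^{1/4})$, the last display fails with conditional probability at most $\eta^{1/4}$. Such networks satisfy $\HH(r_j,\Lambda_j,2\eta+\eta^{1/4})$ for all $j$.

Finally, $\Lambda_j\le C(\eta)2^{-j/2}D\log(2/\eps)$, and $\HH$ remains true when the span is increased. It remains to choose $\eta$ small in terms of $\alpha$ and $\delta$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:sharp}]
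Take $\alpha$ from Theorem \ref{thm:det}, and then $I$ and $L$ from Proposition \ref{prop:H}. For large $n$ we have $\log n\le2^{I/2}\le L<n$. So, except with probability $2\delta$,
\[
\diam(\wst_n^\mu)\le C(\delta)\sqrt{n\eps}\,\log(2/\eps).\qedhere
\]
\end{proof}

\end{document}
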